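\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\sA{{\mathcal A}}
\def\sS{{\mathcal S}}
\def\sE{{\mathcal E}}
\def\eps{\varepsilon}
\def\one{{\bf 1}}

\begin{document}
\title{A short proof of convergence for\\ symmetric Markov chains on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y^n$ be the continuous time Markov chain on $n^{-1}\Z^d$ determined by
symmetric conductances, possibly of unbounded range. Bass, Kumagai and Uemura
gave conditions under which $Y^n$ converges weakly, from every starting point,
to a diffusion with jumps whose coefficients are merely measurable. We give a
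short, self-contained proof of their theorem. Tightness comes from an $L^{2d}$
energy inequality, and equicontinuity from a logarithmic estimate for the
resolvent kernel. The only pointwise heat kernel bound we use is the
on-diagonal one.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $C^n(x,y)$ be symmetric conductances on the lattice $\sS_n=n^{-1}\Z^d$, and
let $Y^n$ be the Markov chain that jumps from $x$ to $y$ at rate $n^2C^n(x,y)$.
Suppose that as $n\to\infty$ the short jumps produce a diffusion matrix $a(x)$
and the long ones a jump intensity $j(x,y)$. Bass, Kumagai and Uemura
\cite[Theorem 5.5]{BKU} showed that $Y^n$ then converges weakly to the process
with Dirichlet form
\[
\sE(f,f)=\frac12\int\nabla f\cdot a\nabla f\,dx
+\frac12\iint(f(x)-f(y))^2j(x,y)\,dx\,dy .
\]
No continuity of $a$ or $j$ is assumed, and yet the convergence holds from every
starting point. Most of the difficulty therefore lies in a regularity estimate
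of De Giorgi--Nash type that is uniform in $n$. Our aim is to give a simple
proof of the theorem, this estimate included.

Stroock and Zheng \cite{SZ} treated chains of bounded range by proving uniform
heat kernel bounds, deducing H\"older continuity, and identifying the limit
through its Dirichlet form. Their scheme was extended to unbounded range in
\cite{BK}, to pure jump limits in \cite{HK,BKK}, to diffusions with jumps in
\cite{BKU}, and to non-symmetric diffusions in \cite{DK}. For the corresponding
regularity theory on $\R^d$ see \cite{CK}.

Two other routes have been taken since \cite{BKU}. Chen, Kim and Kumagai
\cite{CKK} avoid regularity estimates for jump processes by means of Mosco
convergence and the Lyons--Zheng decomposition, but start their chains from
distributions with a density. Weidner \cite{We} derives exit time and H\"older
estimates from a weak parabolic Harnack inequality. He allows non-symmetric
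chains, and treats the diffusive case of bounded range and the pure jump case
separately.

Our proof differs from that of \cite{BKU} in three main ways.
\begin{itemize}
\item There is no off-diagonal heat kernel bound and no truncation of large
jumps. A single $L^{2d}$ inequality for a cut-off function replaces Davies'
method and Meyer's construction.
\item There is no pointwise lower bound, for the free chain or for the killed
one. We observe the chain at an exponential time, where its density $h$ obeys a
time-independent inequality. Testing that inequality once replaces the weighted
Poincar\'e inequality and Nash's differential inequality for the logarithm of
the heat kernel.
\item There is no space-time process, Harnack inequality or iteration of
oscillation bounds. We show that a modulus of continuity $\omega$ satisfies
$\omega(0+)\le(1-\theta)\omega(0+)$. We do not obtain a H\"older exponent, and
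the theorem does not need one.
\end{itemize}
Beyond textbook facts we quote only Aldous' tightness criterion and a pointwise
inequality for Sobolev functions, which serves to identify the domain of $\sE$.
One hypothesis of \cite{BKU}, (A3), is used there with a tacit comparison of
lattice sums and integrals, without which the statement fails. We assume only
what this comparison yields; see Remark \ref{R:A3}.

Here is the idea. Let $P_t$ be the semigroup of $Y^n$ and $\eta$ a cut-off
function. The energy inequality shows that $P_t\eta-\eta$ is of order $t^{1/2}$
in $L^{2d}$. Passing from $L^{2d}$ to $L^\infty$ by another application of $P_t$
costs only $t^{-1/4}$, so the chain cannot move far in a short time, wherever it
starts. Hence at an exponential time of mean $r^2$ the density $h$ is at least
of order $r^{-d}$ on a fixed fraction of a cube of side comparable to $r$. Since
$\log h$ has bounded variance on the cube, the same holds, with a smaller
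constant, on two thirds of it. The laws coming from two nearby points must then
overlap, and this gives equicontinuity.

The ingredients have a long history. The on-diagonal bound and the derivation of
continuity from overlap are due to Nash \cite{Na}; see also \cite{CKS}. Testing
with $\eta^2/h$ is Moser's device \cite{Mo}, and a non-local form of it appears
in \cite{BBCK}. Bounds on $\|P_tf-f\|_q$ by the gradient of $f$ are known as
pseudo-Poincar\'e inequalities, and combining semigroup estimates in $L^q$,
$q>d$, with ultracontractivity is a familiar way to reach $L^\infty$; compare
\cite{Co}. Our identification of the limit follows \cite{BKU}, with a shorter
treatment of the error term. The contribution of this paper is the route through
Propositions \ref{P:move} and \ref{P:overlap}.

Section \ref{S:frame} contains the assumptions and two elementary lemmas. The
upper estimates are proved in Section \ref{S:HKE}, and the overlap and
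equicontinuity in Section \ref{S:lb}. We state the theorem in Section \ref{S:wc}
and finish its proof in Section \ref{S:proof}.

\section{Framework}\label{S:frame}

Let $C^n:\sS_n\times\sS_n\to[0,\infty)$ be symmetric and zero on the diagonal,
and put $B_n(x,r)=\{y\in\sS_n:|y-x|<r\}$. Fix numbers $\eps_n\downarrow0$ with
$1/n\le\eps_n\le1$, and split the conductances into a continuous part and a jump
part:
\[
C^n_C(x,y)=C^n(x,y)\one_{\{|x-y|\le\eps_n\}},\qquad C^n_J=C^n-C^n_C .
\]
Our standing assumptions are as follows.

\medskip\noindent
(A1) {\it The sums $\sum_yC^n(x,y)$ are bounded above and away from zero,
uniformly in $n$ and $x$.}

\medskip\noindent
(A2) {\it For some $M_0\ge1$ and $\delta>0$ and for all $n$, any $x,y\in\sS_n$
at distance $1/n$ are joined by a sequence $x=x_1,\dots,x_k=y$ in $B_n(x,M_0/n)$
with $C^n(x_l,x_{l+1})\ge\delta$ for all $l<k$.}

\medskip\noindent
(A3$'$) {\it We have
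\begin{equation}\label{E:M}
M:=\sup_n\sup_{x\in\sS_n}n^2\sum_y(1\wedge|x-y|^2)\,C^n(x,y)<\infty
\end{equation}
and
\begin{equation}\label{E:tail}
\lim_{N\to\infty}\limsup_{n\to\infty}\beta_n(N)=0,
\end{equation}
where}
\[
\beta_n(N)=\sup_{x\in\sS_n}n^2\sum_{y:\,|x-y|\notin[1/N,N]}
(1\wedge|x-y|^2)\,C^n_J(x,y).
\]

Conditions (A1) and (A2) are those of \cite{BKU}. The first follows from (A2)
and \eqref{E:M}, and is listed only to preserve the numbering.

\begin{rem}\label{R:A3}
Hypothesis (A3) of \cite{BKU} asks that
\begin{equation}\label{E:phi}
C^n(x,y)\le n^{-d-2}\varphi(|x-y|),\qquad
\int_0^\infty(1\wedge t^2)\,t^{d-1}\varphi(t)\,dt<\infty .
\end{equation}
It is used there on the understanding that Riemann sums of
$(1\wedge|y|^2)\varphi(|y|)$ over $\sS_n$ are controlled by the corresponding
integrals. Summing over all $y$ gives \eqref{E:M}, which is (2.1) of \cite{BKU}.
Summing over $|y|\notin[1/N,N]$ gives \eqref{E:tail}, the smallness on which the
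jump part of \cite[Section 6]{BKU} relies. So (A3), understood in this way,
implies (A3$'$). Moreover (A3$'$) holds whenever the nearest neighbor
conductances are uniformly bounded and the others obey \eqref{E:phi} with
$\varphi$ non-increasing. This covers the example in \cite[Section 2]{BKU}.

Some such understanding is necessary, because the integral in \eqref{E:phi} does
not see the countably many lattice distances. For instance, take $d=1$, and let
$C^n(x,y)$ be $1$ if $|x-y|=1/n$, $n^{-2}$ if $|x-y|=n+1$, and $0$ otherwise.
Then (A1), (A2), \eqref{E:M} and (A4) below hold, and so does \eqref{E:phi} with
a function $\varphi$ that vanishes almost everywhere. But $Y^n$ makes jumps of
size $n+1$ at rate $2$, so its laws are not tight. Nor can one impose
\eqref{E:phi} on all pairs with $\varphi$ non-increasing: (A2) would force
$\varphi(1/n)\ge\delta n^{d+2}$, and the integral would diverge. For these
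reasons we work with (A3$'$).
\end{rem}

Let $\mu_n$ give mass $n^{-d}$ to each point of $\sS_n$, and let $m_n$ give mass
$n^{2-d}C^n(x,y)$ to each pair $(x,y)$. For functions on $\sS_n$, $\|\cdot\|_q$
is the norm of $L^q(\mu_n)$. Write $Df(x,y)=f(x)-f(y)$ and
\begin{gather*}
\sA f(x)=n^2\sum_y(f(y)-f(x))C^n(x,y),\qquad
\Gamma f(x)=\frac{n^2}2\sum_yDf(x,y)^2C^n(x,y),\\
\sE^n(f,g)=\frac12\int Df\,Dg\,dm_n=-\int g\,\sA f\,d\mu_n,
\qquad f,g\in L^2(\mu_n).
\end{gather*}
For fixed $n$ the jump rates are bounded, so the generator $\sA$ of $Y^n$ is a
bounded operator on every $L^q(\mu_n)$. This justifies the differentiations
below. The chain is conservative, and $P^n_t=e^{t\sA}$ is a contraction on every
$L^q(\mu_n)$, with a symmetric density $p^n(t,x,y)$ with respect to $\mu_n$. By
(A2), $p^n(t,x,y)>0$ for $t>0$. Through Section \ref{S:lb}, $c$ denotes positive
constants that depend only on $d,M_0,\delta,M$ and may change from line to line.

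A {\it cube of side} $\rho=k/n$ is a translate in $\sS_n$ of
$\{1/n,\dots,k/n\}^d$. For $V\subset\sS_n$ let $V^*=\bigcup_{x\in V}B_n(x,M_0/n)$.
Put $\nabla_if(x)=n(f(x+e_i/n)-f(x))$, where $e_1,\dots,e_d$ is the standard
basis.

\begin{lem}\label{L:poin}
We have $\|\nabla_if\|_2^2\le c\,\sE^n(f,f)$, and for every cube $Q$ of side
$\rho$,
\begin{equation}\label{E:poin}
\iint_{Q\times Q}(Df)^2\,d\mu_n\,d\mu_n
\le c\rho^{d+2}\int_{Q^*\times Q^*}(Df)^2\,dm_n .
\end{equation}
\end{lem}

\begin{proof}
After erasing loops, the sequences in (A2) have bounded length, and each pair of
points occurs in boundedly many of them. By Cauchy--Schwarz, for any
$V\subset\sS_n$,
\[
\sum_{x,y\in V,\ |x-y|=1/n}Df(x,y)^2\le c\sum_{x,y\in V^*}Df(x,y)^2C^n(x,y).
\]
The case $V=\sS_n$ is the first claim. For the second, join each ordered pair of
points of $Q$ by adjusting the coordinates in turn. With $k=n\rho$, each path
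has at most $dk$ edges, and each edge lies on at most $k^{d+1}$ paths. So
$\sum_{x,y\in Q}Df(x,y)^2$ is at most $dk^{d+2}$ times the left side above with
$V=Q$. Multiply by $n^{-2d}$.
\end{proof}

\begin{lem}\label{L:cut}
For $x\in\sS_n$ and $1/n\le R\le1$, the function
$\eta(z)=1\wedge(2-2|z-x|/R)^+$ equals $1$ on $B_n(x,R/2)$, vanishes off
$B_n(x,R)$, and satisfies
\[
\sE^n(\eta,\eta)\le cR^{d-2},\qquad\|\Gamma\eta\|_d\le cR^{-1}.
\]
\end{lem}

\begin{proof}
We have $|D\eta(y,z)|\le2R^{-1}(1\wedge|y-z|)$, and $D\eta(y,z)=0$ unless $y$ or
$z$ is in $B_n(x,R)$. By \eqref{E:M} and symmetry,
$\|\Gamma\eta\|_\infty\le cR^{-2}$ and
$\|\Gamma\eta\|_1=\sE^n(\eta,\eta)\le cR^{d-2}$. Hence
$\|\Gamma\eta\|_d^d\le\|\Gamma\eta\|_\infty^{d-1}\|\Gamma\eta\|_1\le cR^{-d}$.
\end{proof}

\section{Heat kernel estimates}\label{S:HKE}

\subsection{Nash inequality}

For completeness we include the classical proof of the on-diagonal bound.

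\begin{lem}\label{L:nash}
For all $n$, $t>0$ and $x,y\in\sS_n$, $p^n(t,x,y)\le ct^{-d/2}$.
\end{lem}

\begin{proof}
Tile $\sS_n$ by cubes $Q$ of side $\rho\in n^{-1}\N$. On each of them,
$\int_Qf^2=\frac12\rho^{-d}\iint_{Q\times Q}(Df)^2+\rho^{-d}(\int_Qf)^2$. The
sets $Q^*$ have bounded overlap, so \eqref{E:poin} gives
\[
\|f\|_2^2\le c\rho^2\sE^n(f,f)+2^d\rho^{-d}\|f\|_1^2 .
\]
The factor $2^d$ allows any real $\rho\ge1/n$, by rounding down. The inequality
also holds for $\rho<1/n$, since $\|f\|_2^2\le n^d\|f\|_1^2$. Choosing $\rho$ to
make the last term equal to $\frac12\|f\|_2^2$, we get
$\|f\|_2^{2+4/d}\le c\,\sE^n(f,f)\|f\|_1^{4/d}$. Thus
$\psi(t)=\|p^n(t,x,\cdot)\|_2^2$ satisfies $\psi'\le-c\psi^{1+2/d}$, and so
$\psi(t)\le ct^{-d/2}$. The semigroup property and Cauchy--Schwarz finish the
proof.
\end{proof}

\subsection{Displacement probability estimate}

\begin{propn}\label{P:move}
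For all $n$, $x\in\sS_n$, $t>0$ and $0<R\le1$,
\[
\P^x(|Y^n_t-x|\ge R)\le c\,(t/R^2)^{1/4}.
\]
\end{propn}

\begin{proof}
The event is the same for all $R\le1/n$, so we may assume $R\ge1/n$. Take $\eta$
from Lemma \ref{L:cut}, and put $q=2d$ and $w=w_t=P^n_t\eta-\eta$. Then
$\partial_tw=\sA(w+\eta)$. As $q$ is even, the mean value theorem gives
$D(w^{q-1})=\kappa\,Dw$, where
\[
0\le\kappa(y,z)\le(q-1)\big(w(y)^{q-2}+w(z)^{q-2}\big).
\]
Using $-(Dw+D\eta)Dw\le\frac14(D\eta)^2$, the symmetry of $m_n$, and H\"older's
inequality, we find
\begin{align*}
\frac d{dt}\|w\|_q^q&=-\frac q2\int\kappa\,(Dw+D\eta)Dw\,dm_n\\
&\le c\int w^{q-2}\,\Gamma\eta\,d\mu_n\le c\,\|w\|_q^{q-2}\|\Gamma\eta\|_d .
\end{align*}
Since $w_0=0$, the number $W=\sup_{s\le t}\|w_s\|_q$ satisfies
$W^q\le ctW^{q-2}/R$. Hence $\|w_t\|_q\le c(t/R)^{1/2}$.

Jensen's inequality and Lemma \ref{L:nash} give
$\|P^n_tf\|_\infty\le ct^{-1/4}\|f\|_q$. Therefore
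\[
\|P^n_{2t}\eta-P^n_t\eta\|_\infty=\|P^n_tw_t\|_\infty\le c\,(t/R^2)^{1/4}.
\]
Apply this at the times $t/2,t/4,\dots$ and add. As $P^n_s\eta\to\eta$ when
$s\to0$, we obtain $\|P^n_t\eta-\eta\|_\infty\le c(t/R^2)^{1/4}$. The
probability in question is at most $1-P^n_t\eta(x)=\eta(x)-P^n_t\eta(x)$.
\end{proof}

\section{Lower bounds and regularity}\label{S:lb}

Let $T=T_r$ be an exponential random variable of mean $r^2$, independent of
$Y^n$. Averaging Proposition \ref{P:move} over $T$ gives
\begin{equation}\label{E:moveT}
\P^x(|Y^n_T-x|\ge R)\le c\,(r/R)^{1/2},\qquad 0<R\le1 .
\end{equation}
Let $h_x$ be the density of $Y^n_T$ under $\P^x$ with respect to $\mu_n$. By
symmetry $h_x=(I-r^2\sA)^{-1}(n^d\one_{\{x\}})$, and so
\begin{equation}\label{E:super}
h_x>0,\qquad\sA h_x\le r^{-2}h_x .
\end{equation}

\begin{propn}\label{P:overlap}
There are $\theta,r_0\in(0,1)$, independent of $n$, such that
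\[
\int h_x\wedge h_y\,d\mu_n\ge\theta
\qquad\text{whenever }x,y\in\sS_n\text{ and }|x-y|\le r\le r_0 .
\]
\end{propn}

\begin{proof}
We may assume $r\ge1/n$, since otherwise $x=y$. Fix $K\ge1$ so that the right
side of \eqref{E:moveT} is at most $1/4$ when $R=Kr$. Let
\[
Q=\{z\in\sS_n:\max_i|z_i-x_i|\le(K+1)r\},\qquad R=2\big(\sqrt d(K+1)+M_0\big)r,
\]
and choose $r_0$ so that $R\le1$. The cube $Q$ has side between $r$ and $cr$. It
contains $B_n(x,Kr)$ and $B_n(y,Kr)$, and $Q^*\subset B_n(x,R/2)$. Let $h$ be
either $h_x$ or $h_y$, let $\P$ be the corresponding law, and put
\[
v=\log\big(4\mu_n(Q)h\big),\qquad V_+=\{z\in Q:v(z)\ge0\}.
\]

Each of the events $\{Y^n_T\notin Q\}$, $\{Y^n_T\in Q\setminus V_+\}$ and
$\{T<r^2/4\}$ has probability at most $1/4$. So by Lemma \ref{L:nash},
\begin{equation}\label{E:big}
\tfrac14\le\P(Y^n_T\in V_+,\ T\ge r^2/4)\le cr^{-d}\mu_n(V_+).
\end{equation}

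Next take $\eta$ from Lemma \ref{L:cut}, with center $x$ and radius $R$.
Expanding both sides shows that at every pair $(z,z')$,
\[
(D\eta)^2-Dh\,D(\eta^2/h)
=\bigg(\eta(z)\sqrt{\frac{h(z')}{h(z)}}-\eta(z')\sqrt{\frac{h(z)}{h(z')}}\bigg)^2 .
\]
The right side is non-negative. On $Q^*\times Q^*$, where $\eta=1$, it equals
$4\sinh^2(Dv/2)\ge(Dv)^2$. We integrate against $\frac12m_n$ and use
\eqref{E:super} to get
\[
\frac12\int_{Q^*\times Q^*}(Dv)^2\,dm_n
\le\sE^n(\eta,\eta)+\int\eta^2\,\frac{\sA h}h\,d\mu_n\le cr^{d-2}.
\]
For $L>0$ let $V_-=\{z\in Q:v(z)\le-L\}$. By \eqref{E:poin},
\[
L^2\mu_n(V_+)\mu_n(V_-)\le\iint_{Q\times Q}(Dv)^2\,d\mu_n\,d\mu_n\le cr^{2d}.
\]
In view of \eqref{E:big}, a large constant $L$ makes
$\mu_n(V_-)\le\mu_n(Q)/3$. This is true for both choices of $h$. Hence
$h_x\wedge h_y\ge e^{-L}/(4\mu_n(Q))$ on at least a third of $Q$, and we can
take $\theta=e^{-L}/12$.
\end{proof}

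\begin{thm}\label{T:equi}
Let $f$ be bounded and uniformly continuous on $\R^d$. There are bounded
non-decreasing functions $\alpha,\omega$ with $\alpha(0+)=\omega(0+)=0$ such
that
\[
|P^n_tf(x)-P^n_sf(y)|\le\alpha(|t-s|)+\omega(|x-y|)
\]
for all $n$, all $s,t\ge0$ and all $x,y\in\sS_n$.
\end{thm}

\begin{proof}
Set $\alpha(s)=\sup_n\sup_{s'\le s}\|P^n_{s'}f-f\|_\infty$. Proposition
\ref{P:move} gives $\alpha(0+)=0$, and by contraction
$\|P^n_{t+s}f-P^n_tf\|_\infty\le\alpha(s)$. Now set
\[
\omega(r)=\sup\big\{|P^n_tf(x)-P^n_tf(y)|:
n\ge1,\ t\ge0,\ x,y\in\sS_n,\ |x-y|\le r\big\}.
\]
Let $u=P^n_tf$ and $|x-y|\le r\le r_0$. By Proposition \ref{P:overlap} there is
a pair of random variables $X,X'$ with densities $h_x,h_y$ and
$\P(X=X')\ge\theta$. By \eqref{E:moveT} with $R=\sqrt r$, we have
$\P(|X-X'|>3\sqrt r)\le cr^{1/4}$. Also $\E u(X)=\E[P^n_{t+T}f(x)]$ is within
$\E\alpha(T_r)$ of $u(x)$, and likewise for $X'$ and $y$. Consequently
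\[
\omega(r)\le(1-\theta)\,\omega(3\sqrt r)+c\|f\|_\infty r^{1/4}+2\,\E\alpha(T_r).
\]
Letting $r\downarrow0$ yields $\omega(0+)\le(1-\theta)\omega(0+)$, so
$\omega(0+)=0$.
\end{proof}

\section{Weak convergence of the chains}\label{S:wc}

For $x\in\R^d$ let $[x]_n=(\lfloor nx_1\rfloor/n,\dots,\lfloor nx_d\rfloor/n)$.
We extend functions on $\sS_n$ or $\sS_n\times\sS_n$ to step functions by
composing with $[\,\cdot\,]_n$ in each variable. Integrals against $\mu_n$ then
become Lebesgue integrals.

The approximate diffusion matrix of \cite{BKU} is defined as follows. Given
$x,y\in\sS_n$, pick a shortest nearest neighbor path from $x$ to $y$ uniformly
at random. Let $\pi^{xy}_i(z)$ be the probability that it steps from $z+e_i/n$
to $z$, minus the probability that it steps from $z$ to $z+e_i/n$. Telescoping
along the path and averaging gives
\begin{equation}\label{E:tele}
Du(x,y)=\frac1n\sum_{i=1}^d\sum_{z\in\sS_n}\pi^{xy}_i(z)\nabla_iu(z).
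\end{equation}
A shortest path is monotone in each coordinate. So $\pi^{xy}_i$ vanishes outside
the box with opposite corners $x$ and $y$, and
\begin{equation}\label{E:mono}
\pi^{xy}_i(z)(x_i-y_i)\ge0,\qquad\sum_z|\pi^{xy}_i(z)|=n|x_i-y_i| .
\end{equation}
For $1\le i,k\le d$ and $z\in\sS_n$ let
\begin{equation}\label{E:F}
F^n_{ik}(z)=\sum_{x,y,w}\pi^{xy}_i(z)\pi^{xy}_k(w)C^n_C(x,y)
=n\sum_{x,y}\pi^{xy}_i(z)(x_k-y_k)C^n_C(x,y).
\end{equation}
The first expression is the definition in \cite{BKU}, and the second follows
from \eqref{E:mono}. The remaining hypothesis of \cite{BKU} is this.

\medskip\noindent
(A4) {\it The $F^n_{ik}$ are uniformly bounded and tend to $a_{ik}$ in
$L^1_{\rm loc}(\R^d)$, where the matrix $a=(a_{ik})$ is symmetric, bounded and
uniformly positive definite. There is a symmetric function $j$ such that for
every $N>1$, on the set $\{1/N\le|x-y|\le N\}$, the measures
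$n^{d+2}C^n(x,y)\,dx\,dy$ tend weakly to $j(x,y)\,dx\,dy$.}

\medskip
Write $m$ for the measure $j(x,y)\,dx\,dy$. The measure $m_n$ is the image of
$n^{d+2}C^n(x,y)\,dx\,dy$ under rounding, which moves points by $O(1/n)$. Hence
\begin{equation}\label{E:vague}
\int\psi\,dm_n\to\int\psi\,dm
\qquad\text{for all }\psi\in C_c(\{(x,y):x\ne y\}).
\end{equation}
This is all we use of the second half of (A4). Define $\sE=\sE_C+\sE_J$ by
\[
\sE_C(f,g)=\frac12\int\nabla f\cdot a\nabla g\,dx,\qquad
\sE_J(f,g)=\frac12\int Df\,Dg\,dm .
\]

\begin{lem}\label{L:dom}
On $W^{1,2}(\R^d)$, $\sE(f,f)+\|f\|_2^2$ is comparable to
$\|\nabla f\|_2^2+\|f\|_2^2$. Hence $(\sE,W^{1,2}(\R^d))$ is a regular Dirichlet
form with core $C_c^\infty(\R^d)$.
\end{lem}

\begin{proof}
Only an upper bound for $\sE_J$ is needed. For $0\le\phi\in C_c(\R^d)$,
\eqref{E:vague} and \eqref{E:M} give
\[
\int\phi(x)(1\wedge|x-y|^2)\,dm
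\le\liminf_n\int\phi(x)(1\wedge|x-y|^2)\,dm_n\le M\int\phi\,dx .
\]
So $\int(1\wedge|x-y|^2)j(x,y)\,dy\le M$ for almost every $x$. We now use the
following standard fact (see \cite{Ha}). For $f\in W^{1,2}(\R^d)$ there is
$G\ge0$, a multiple of the Hardy--Littlewood maximal function of $|\nabla f|$,
such that $\|G\|_2\le c_d\|\nabla f\|_2$ and $|Df(x,y)|\le|x-y|(G(x)+G(y))$ for
$x,y$ outside a null set. With $H=G+|f|$ we have
$|Df(x,y)|\le(1\wedge|x-y|)(H(x)+H(y))$. Since $j$ is symmetric,
$\sE_J(f,f)\le2M\|H\|_2^2$.
\end{proof}

We can now state the theorem of Bass, Kumagai and Uemura. Here $\D$ denotes the
Skorokhod space and $Z$ its coordinate process.

\begin{thm}\label{T:main}
Assume {\rm(A1)}, {\rm(A2)}, {\rm(A3$'$)} and {\rm(A4)}. For every $x\in\R^d$
there is a law $\P^x$ on $\D([0,\infty),\R^d)$ such that, for every $t_0>0$, the
process $(Y^n_t)_{t\le t_0}$ started at $[x]_n$ converges weakly in
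$\D([0,t_0],\R^d)$ to $(Z_t)_{t\le t_0}$ under $\P^x$. The family $(Z_t,\P^x)$
is the symmetric Markov process with Dirichlet form $(\sE,W^{1,2}(\R^d))$.
\end{thm}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Let $P_t$ be the $L^2$ semigroup of $(\sE,W^{1,2}(\R^d))$. We first show that
for $f\in C_c(\R^d)$ and $t\ge0$,
\begin{equation}\label{E:semi}
P^n_tf\text{ converges locally uniformly to a continuous version of }P_tf .
\end{equation}
By Theorem \ref{T:equi} and the Arzel\`a--Ascoli argument, every subsequence has
a further subsequence along which $P^n_tf(x)$ converges, locally uniformly on
$[0,\infty)\times\R^d$, to a bounded continuous function $v(t,x)$. We work along
this subsequence and identify $v$. For $\lambda>0$,
\[
u_n:=\int_0^\infty e^{-\lambda t}P^n_tf\,dt\ \longrightarrow\
u:=\int_0^\infty e^{-\lambda t}v(t,\cdot)\,dt
\]
locally uniformly, and
\begin{equation}\label{E:res}
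\sE^n(u_n,g)+\lambda\int u_ng\,d\mu_n=\int fg\,d\mu_n,\qquad g\in L^2(\mu_n).
\end{equation}
The choice $g=u_n$ shows that $\|u_n\|_2$ and $\sE^n(u_n,u_n)$ are bounded. By
Lemma \ref{L:poin} the difference quotients $\nabla_iu_n$ are bounded in
$L^2(\R^d)$, and they tend to $\partial_iu$ as distributions. So
$u\in W^{1,2}(\R^d)$, and $\nabla_iu_n\to\partial_iu$ weakly in $L^2$.

Fix $g\in C_c^\infty(\R^d)$ and a ball $B$ containing all points within distance
$1$ of its support. We claim that $\sE^n(u_n,g)\to\sE(u,g)$. Split
$\sE^n=\sE^n_C+\sE^n_J$ and $m_n=m_n^C+m_n^J$ according to $C^n=C^n_C+C^n_J$.
From now on $c$ may also depend on $f$, $g$, $B$ and $\lambda$.

\medskip\noindent{\it The jump part.}
Let $\chi_N$ be a continuous function of $|x-y|$ with values in $[0,1]$, equal
to $1$ on $[1/N,N]$ and to $0$ off $[1/(2N),2N]$. Then $\chi_NDg$ has compact
support away from the diagonal, and $m^J_n=m_n$ on that support for large $n$.
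By \eqref{E:vague} and the locally uniform convergence of $u_n$,
\[
\int\chi_N\,Du_n\,Dg\,dm_n^J\to\int\chi_N\,Du\,Dg\,dm .
\]
As $N\to\infty$ the right side tends to $2\sE_J(u,g)$, because
$Du\,Dg\in L^1(m)$ by Lemma \ref{L:dom}. For the remainder, note that
$(Dg)^2\le c(1\wedge|x-y|^2)(\one_B(x)+\one_B(y))$. Thus
\[
\Big(\int(1-\chi_N)Du_n\,Dg\,dm^J_n\Big)^2
\le2\sE^n(u_n,u_n)\int(1-\chi_N)(Dg)^2\,dm^J_n\le c\,\beta_n(N).
\]
Now \eqref{E:tail} gives $\sE^n_J(u_n,g)\to\sE_J(u,g)$.

\medskip\noindent{\it The continuous part.}
By \eqref{E:tele},
\[
\sE^n_C(u_n,g)=\frac{n^{1-d}}2\sum_i\sum_{x,y,z}
\pi^{xy}_i(z)\,\nabla_iu_n(z)\,Dg(x,y)\,C^n_C(x,y).
\]
Only terms with $\pi^{xy}_i(z)C^n_C(x,y)\ne0$ matter, and we restrict all sums
to them. In these terms $x_i\ne y_i$, $|x-y|\le\eps_n$, and $z$ lies in the box
with corners $x,y$. Taylor's formula then gives
\[
Dg(x,y)=\nabla g(z)\cdot(x-y)+\zeta(x,y,z),\qquad
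|\zeta|\le c\,\eps_n|x-y|\one_B(x).
\]
By \eqref{E:F}, the linear term contributes
\[
\frac12\sum_{i,k}\int\nabla_iu_n(z)\,F^n_{ik}(z)\,\partial_kg([z]_n)\,dz .
\]
This tends to $\sE_C(u,g)$, since $\nabla_iu_n\to\partial_iu$ weakly in $L^2$
and, by (A4), $F^n_{ik}\,\partial_kg([\,\cdot\,]_n)\to a_{ik}\partial_kg$
strongly in $L^2$. For each $i$, Cauchy--Schwarz bounds the square of the
contribution of $\zeta$ by the product of
\[
n^{1-d}\sum_{x,y,z}|\pi^{xy}_i(z)|\,|x_i-y_i|\,(\nabla_iu_n(z))^2\,C^n_C(x,y)
=\int F^n_{ii}\,(\nabla_iu_n)^2\,d\mu_n
\]
and
\[
n^{1-d}\sum_{x,y,z}\frac{|\pi^{xy}_i(z)|}{|x_i-y_i|}\,\zeta^2\,C^n_C(x,y)
\le c\,\eps_n^2\,n^{2-d}\sum_{x\in B,\,y}|x-y|^2C^n_C(x,y)\le c\,\eps_n^2 .
\]
Here we used \eqref{E:mono} in both lines and \eqref{E:M} at the end. The first
factor is bounded, by (A4). Hence $\sE^n_C(u_n,g)\to\sE_C(u,g)$, and the claim
is proved.

\medskip\noindent{\it Convergence of the semigroups.}
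Passing to the limit in \eqref{E:res}, we get
$\sE(u,g)+\lambda\int ug\,dx=\int fg\,dx$ for $g\in C_c^\infty(\R^d)$, and by
Lemma \ref{L:dom} for all $g\in W^{1,2}(\R^d)$. That is,
$u=\int_0^\infty e^{-\lambda t}P_tf\,dt$. So for $g\in C_c(\R^d)$ the bounded
continuous functions $t\mapsto\int v(t,x)g(x)\,dx$ and
$t\mapsto\int g\,P_tf\,dx$ have the same Laplace transform, and therefore
coincide. Thus $v(t,\cdot)$ is the continuous version of $P_tf$, whichever
subsequence was chosen. This proves \eqref{E:semi}, and $P_tf$ will now denote
that version.

\medskip\noindent{\it Convergence of the laws.}
We use Aldous' criterion \cite[Theorem 1]{Al}; see also \cite[Section 16]{Bi}.
It says that c\`adl\`ag processes $X^n$ are tight in $\D([0,\infty),\R^d)$ if,
for each $t_0$:
\begin{itemize}
\item[(i)] the variables $X^n_0$ and $\sup_{t\le t_0}|X^n_t-X^n_{t-}|$ are tight;
\item[(ii)] $X^n_{\tau_n+s_n}-X^n_{\tau_n}\to0$ in probability for all stopping
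times $\tau_n\le t_0$ and all positive constants $s_n\to0$.
\end{itemize}
Start $Y^n$ at $[x]_n$. The probability of a jump larger than $N>1$ by time
$t_0$ is at most $t_0\beta_n(N)$, so (i) follows from \eqref{E:tail}. Condition
(ii) follows from the strong Markov property and Proposition \ref{P:move}.

Let $0\le t_1<\dots<t_k$ and $f_1,\dots,f_k\in C_c(\R^d)$. By the Markov
property and $k$ applications of \eqref{E:semi},
\begin{equation}\label{E:fdd}
\E^{[x]_n}\prod_{l=1}^kf_l(Y^n_{t_l})\to
P_{t_1}\big(f_1P_{t_2-t_1}(f_2\cdots P_{t_k-t_{k-1}}f_k)\big)(x).
\end{equation}
Indeed, multiplication by $f_l$ turns locally uniform convergence into uniform
convergence to a function in $C_c(\R^d)$, and $P^n_t$ contracts the supremum
norm. If $\P^x$ is any limit point of the laws, then $\E^x\prod_lf_l(Z_{t_l})$
equals the right side of \eqref{E:fdd} for times outside a countable set. Both
expressions are right continuous in the times, the second by Theorem
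\ref{T:equi}, so they agree for all times. Hence the limit point is unique, and
the laws converge in $\D([0,\infty),\R^d)$.

The case $k=1$ gives $\E^xf(Z_t)=P_tf(x)$, and the general case is then the
Markov property. By Theorem \ref{T:equi}, $P_tf\to f$ uniformly as $t\to0$, and
$P_tf$ is uniformly continuous. Being in $L^2$, it vanishes at infinity. So
$(Z_t,\P^x)$ is a Feller process, and its Dirichlet form is
$(\sE,W^{1,2}(\R^d))$.

Finally, \eqref{E:fdd} and Proposition \ref{P:move} give
$\P^x(|Z_t-Z_s|>R)\le c(|t-s|/R^2)^{1/4}$ for $R\le1$. Thus for each $t_0$,
almost surely $Z$ does not jump at $t_0$. Restriction to $[0,t_0]$ is continuous
at such paths, so the convergence holds in $\D([0,t_0],\R^d)$ as well. \qed

\end{document}
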